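# A short proof of the product formula for benzel tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant, Foster, Li, Propp and Young proved Propp's conjectured formula for the number of tilings of a benzel by right stones and two kinds of bones. We give a short elementary proof. The tilings are encoded as a single family of disjoint lattice paths, and one substitution turns the resulting determinant into a Vandermonde determinant.

## 1. Introduction

Let $\omega=e^{2\pi i/3}$. Tile the complex plane by regular hexagons, called *cells*, one of which has vertices $1\pm\omega^j$. The *$(a,b)$-benzel* is the union of the cells contained in the hexagon with vertices $\omega^j(a\omega+b)$ and $-\omega^j(a+b\omega)$, for $j=0,1,2$.

A *right stone* is a translate of the union of the three cells centred at $1,\omega,\omega^2$. A *left stone* is a right stone rotated by $180^\circ$. A *bone* is a union of three consecutive cells in a line, and is *rising*, *falling* or *vertical* according to the slope of that line. Throughout, a *tiling* uses only right stones, rising bones and falling bones.

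**Theorem.** *Let $2\le a\le b\le 2a$ and $a+b\equiv2\pmod 3$. Put $n=b+1-a$ and $k=(2a-b-1)/3$. The number of tilings of the $(a,b)$-benzel is*

$$
T=\prod_{j=1}^k\frac{(2j)!\,(2j+2n-2)!}{(j+n-1)!\,(j+n+k-1)!}.
$$

### Previous work

Propp conjectured this formula [1, Problem 5]. Defant, Li, Propp and Young [2] settled the other two residue classes of $a+b$, where there is at most one tiling. The theorem is due to Defant, Foster, Li, Propp and Young [3, Theorem 1.1], and theirs is the only proof I know of. The later work of Byun, Ciucu and Lee [4] solves different problems, in which left stones are also allowed.

The proof in [3] has five stages.

1. Transfer the benzel to the square grid, determine a generating polynomial for its columns, and apply a general compression theorem to obtain a perfect matching problem.
2. Remove forced edges and split the graph in two with a factorization lemma.
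3. Count the matchings of the first piece by splitting it again.
4. Identify the matchings of the second piece with staircase plane partitions, and quote Proctor's formula [5].
5. Show by induction that the resulting product equals Propp's.

Proctor proved his formula using representation theory. It can also be proved with disjoint paths and a Hankel determinant of Catalan numbers; see [6, §4.3] and [7].

### What is new

Put $t=n+k-1$, and write $[z^p]$ for the coefficient of $z^p$. We show directly that

$$
T=\det_{1\le i,j\le k}\Big([z^{t+i}]\,(u+u^2)^j\Big),
\qquad u=\frac{1-\sqrt{1-4z}}2. \tag{1}
$$

Expanding in powers of $\sqrt{1-4z}$ reduces (1) to a Vandermonde determinant, which gives Propp's product factor by factor.

Thus one path argument, of the kind that an elementary proof of stage 4 alone would use, replaces all of stages 2–5. Of stage 1 we keep only the observation that certain pairs of cells always share a tile. This idea is from [2, 3], and [3] credits the underlying counting argument to Pak [8]. The case we need is proved from scratch in Lemma 1. Converting matchings into paths, and prolonging paths into nested arches, are standard devices.

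Apart from the binomial series and the Vandermonde determinant, the only result we quote is the following.

**Lindström–Gessel–Viennot lemma** [9, 10]. *Let $A_1,\dots,A_k,B_1,\dots,B_k$ be vertices of a finite acyclic directed graph, and let $M_{ij}$ be the number of paths from $A_i$ to $B_j$. Suppose that every family of $k$ vertex-disjoint paths from the $A$'s to the $B$'s joins $A_i$ to $B_i$ for all $i$. Then the number of such families is $\det M$. The same holds for counts weighted by products of edge weights.*

## 2. The rows of the benzel

We have $2a-b=3k+1$ and $2b-a=3t+1$, where $t\ge k\ge0$ are integers. Put $N=k+t$. Give the point $\zeta\in\mathbb C$ the coordinates

$$
x=2\operatorname{Re}\zeta,\qquad y=\tfrac{2}{\sqrt3}\operatorname{Im}\zeta-(b-a).
$$

We identify cells with their centres. These are the integer points with $x\equiv2\pmod3$ and $x+y\equiv N\pmod2$. A *row* consists of the cells with a given $y$.

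Each tile consists of a *middle* cell $(x,y)$, one of the cells $(x\pm3,y+1)$, and one of the cells $(x\pm3,y-1)$. Of the four choices, only the one with two plus signs, the left stone, is forbidden.

The bounding hexagon has vertices $(\pm(3t+1),3k+1)$, $(\pm(3N+2),0)$ and $(\pm(3k+1),-3t-1)$. It is therefore given by $-3t-1\le y\le3k+1$ and $|x|+|y|\le3N+2$. The vertices of a cell differ from its centre by $(\pm2,0)$ and $(\pm1,\pm1)$. So the benzel consists of the cells with

$$
-3t\le y\le 3k,\qquad |x|+|y|\le3N.
$$

Put $x_{m,h}=6h+3m-3N-4$. The congruences and inequalities above say that in a row of the benzel with $|y|=3m$, $3m+1$ or $3m+2$, the cells lie respectively at

$$
x=x_{m,h},\qquad x=x_{m,h}+3,\qquad x=x_{m,h}
\qquad(1\le h\le N-m). \tag{2}
$$

Call a cell of the benzel a *node* if $3\mid y$. The nodes are

$$
\langle m,h\rangle=(x_{|m|,h},\,3m),\qquad -t\le m\le k,\quad 1\le h\le N-|m|.
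$$

The remaining cells are partitioned into the *pairs*

$$
P^\pm_{m,h}=\big\{(x_{m,h}+3,\ \pm(3m+1)),\ \ (x_{m,h},\ \pm(3m+2))\big\},
\qquad 1\le h\le N-m,
$$

where $0\le m<k$ for $P^+$ and $0\le m<t$ for $P^-$. Here is the $(5,6)$-benzel, which has $k=1$ and $t=2$. Stars are nodes, and equal letters form a pair.

```
y =  3       *     *
     2    F     G     H
     1       F     G     H
     0    *     *     *
    -1       C     D     E
    -2    C     D     E
    -3       *     *
    -4          A     B
    -5       A     B
    -6          *
```

**Lemma 1.** *In any tiling, every tile consists of a pair and a node.*

*Proof.* No tile has its middle cell in the bottom row $y=-3t$. Suppose that none has its middle cell in row $3j$, where $-t\le j<k$. Then every tile meeting row $3j+1$ also meets row $3j+2$. These rows have the same length by (2), so those tiles cover both rows. Hence no tile has its middle cell in row $3j+3$.

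By induction, for each $j$ the tiles match the cells of row $3j+1$ with adjacent cells of row $3j+2$. The two rows form a zigzag chain, which can be divided into adjacent couples in only one way, namely into our pairs. Every tile contains one of these couples, and its third cell is a node. ∎

## 3. From tilings to paths

Regard each symbol $\langle m,h\rangle$ as a point of $\mathbb Z^2$ at *height* $h$. Label the pairs by such points:

$$
P^-_{m,h}\ \text{ has label }\ \langle -m,h\rangle,
\qquad
P^+_{m,h}\ \text{ has label }\ \langle m+1,h-1\rangle.
$$

The labels are distinct. The set of labels is obtained from the set of nodes by deleting the points $S_i=\langle-t,i\rangle$ and adding the points $B_j=\langle j,0\rangle$, for $1\le i,j\le k$.

Write $x=x_{m,h}$. The table lists the three cells that complete $P^\pm_{m,h}$ to an allowed tile. The fourth candidate, $(x+3,\pm(3m+3))$, would give a left stone.

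| Third cell | As a node, if in the benzel | Tile | Label minus node for $P^-$ | Label minus node for $P^+$ |
|---|---|---|---|---|
| $(x,\pm3m)$ | $\langle\pm m,h\rangle$ | right stone | $(0,0)$ | $(1,-1)$ |
| $(x+6,\pm3m)$ | $\langle\pm m,h+1\rangle$ | bone | $(0,-1)$ | $(1,-2)$ |
| $(x-3,\pm(3m+3))$ | $\langle\pm(m+1),h-1\rangle$ | bone | $(1,1)$ | $(0,0)$ |

Accordingly, define a *step* into the point $\langle m,h\rangle$ to be a move by

$$
(1,1)\text{ or }(0,-1)\quad\text{if }m\le0,
\qquad\qquad
(1,-1)\text{ or }(1,-2)\quad\text{if }m>0.
$$

A *path* is a sequence of steps that stays at positive height, except possibly at its two ends. Put $A_i=\langle-t-i,0\rangle$ for $1\le i\le k$.

**Lemma 2.** *Tilings are in bijection with families of $k$ vertex-disjoint paths from $\{A_1,\dots,A_k\}$ to $\{B_1,\dots,B_k\}$.*

*Proof.* By Lemma 1 and the table, a tiling is the same thing as a bijection $\sigma$ from nodes to labels under which every node is either fixed or moved by one step. Iterating $\sigma$ from $S_1,\dots,S_k$ gives $k$ disjoint paths ending at the $B_j$. The nodes off these paths are permuted by $\sigma$. Steps cannot form a cycle, so these nodes are fixed.

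Conversely, $|m|+h$ never increases along a step, so a path from $S_i$ to $B_j$ visits only nodes before its last point. Hence every disjoint family of $k$ such paths comes from exactly one $\sigma$.

Finally, prolong the path starting at $S_i$ backwards to $A_i$ by $i$ steps $(1,1)$. Every disjoint family starting at the $A_i$ arises in this way. Indeed, the first step from each $A_i$ must be $(1,1)$. By induction on $i$, the first $i$ steps must all be $(1,1)$, since otherwise the first step $(0,-1)$ would land on the path from $A_{i-1}$. ∎

*Proof of (1).* Steps, drawn as segments, do not cross. So disjoint paths are disjoint arcs in the upper half-plane. Their ends lie on the axis in the order $A_k,\dots,A_1,B_1,\dots,B_k$, so they join $A_i$ to $B_i$. Apply the Lindström–Gessel–Viennot lemma to the union of all paths from the $A$'s to the $B$'s. It gives $T=\det M$, where $M_{ij}$ is the number of paths from $A_i$ to $B_j$.

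Consider walks with steps $(1,1)$ and $(0,-1)$ that start at a fixed point of height $0$ and then stay at positive height. Give each step $(1,1)$ weight $z$, and let $u$ be the generating function of the walks ending at height $1$. Cutting at the last visits to heights $1,\dots,h-1$ shows that the walks ending at height $h$ have generating function $u^h$. A walk ending at height $1$ is either a single step or arrives from height $2$. Thus $u=z+u^2$, and so $u=(1-\sqrt{1-4z})/2$.

Now cut a path from $A_i$ to $B_j$ at its last point $\langle0,h\rangle$ on the line $m=0$. There are $[z^{t+i}]u^h$ choices for the first part. The second part consists of $j$ descents of size $1$ or $2$ with total $h$, so there are $[w^h](w+w^2)^j$ choices for it. Summing over $h$ gives $M_{ij}=[z^{t+i}](u+u^2)^j$. ∎

## 4. Evaluating the determinant

Put $s=\sqrt{1-4z}$. Then $u+u^2=(s^2-4s+3)/4$, so

$$
(u+u^2)^j=4^{-j}s^{2j}-j\,4^{1-j}s^{2j-1}+(\text{lower powers of }s). \tag{3}
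$$

The even powers of $s$ in (3) are polynomials in $z$ of degree at most $k$. Since $k\le t$, they contribute nothing to the coefficient of $z^{t+i}$. For the odd powers, the binomial series gives

$$
K_{il}:=[z^{t+i}]\,s^{2l-1}=(-4)^{t+i}\binom{l-\frac12}{t+i}.
$$

Hence $M=KU$, where $U$ is upper triangular with diagonal entries $U_{jj}=-j\,4^{1-j}$. As $T\ge0$, we may ignore signs:

$$
T=4^{k(t+1)}\,k!\,\left|\det_{1\le i,j\le k}\binom{j-\frac12}{t+i}\right|. \tag{4}
$$

Let $f(X)=X(X-1)\cdots(X-t)$. Then $\binom X{t+i}=f(X)\,p_i(X)/(t+i)!$, where $p_i$ is a monic polynomial of degree $i-1$. By Vandermonde's formula,

$$
\det\big(p_i(j-\tfrac12)\big)=\prod_{1\le i<j\le k}(j-i)=\prod_{j=1}^k(j-1)!.
$$

So (4) becomes

$$
T=\prod_{j=1}^k\frac{4^{t+1}\,j!\,\big|f(j-\frac12)\big|}{(t+j)!}.
$$

The product $f(j-\frac12)$ has $j$ positive factors and $t+1-j$ negative factors. Applying $\frac12\cdot\frac32\cdots(r-\frac12)=\frac{(2r)!}{4^r\,r!}$ to each group gives

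$$
T=\prod_{j=1}^k\frac{(2j)!}{(t+j)!}\cdot\frac{(2t+2-2j)!}{(t+1-j)!}.
$$

Replace $j$ by $k+1-j$ in the second fraction and substitute $t=n+k-1$. The result is the product in the theorem. (For $k=0$, all path families, determinants and products above are empty, and $T=1$.) ∎

## 5. An example and a refinement

**Example.** For the $(8,9)$-benzel we have $k=2$ and $t=3$. Here

$$
u+u^2=z+2z^2+4z^3+10z^4+28z^5+\cdots,\qquad
(u+u^2)^2=z^2+4z^3+12z^4+36z^5+\cdots.
$$

Formula (1) gives $T=10\cdot36-12\cdot28=24$, which agrees with the computer count in [1].

The same proof also gives the distribution of the number of rising bones.

**Corollary.** *For $0\le r\le k$, exactly $2^{-k}\binom kr\,T$ tilings contain $2kt-\binom k2-r$ rising bones.*

*Proof.* Rising bones are the bones containing a pair $P^-$. By the table, they correspond to the steps $(1,1)$ and $(0,-1)$ of the paths from the $S_i$ to the $B_i$. These paths have $kt$ steps $(1,1)$ in total. If they have $d$ steps $(1,-2)$, then comparing initial and final heights shows that they have $kt-d$ steps $(0,-1)$. So the tiling has $2kt-d$ rising bones.

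Give each step $(1,-2)$ weight $q$. This replaces $u+u^2$ in (1) by

$$
u+qu^2=\tfrac14\big(qs^2-2(1+q)s+2+q\big),
$$

which multiplies $U_{jj}$ by $q^{j-1}(1+q)/2$. Therefore the sum of $q^d$ over all tilings is $2^{-k}\,T\,q^{\binom k2}(1+q)^k$. ∎

## References

1. J. Propp, *Trimer covers in the triangular grid: twenty mostly open problems*, arXiv:2206.06472.
2. C. Defant, R. Li, J. Propp and B. Young, *Tilings of benzels via the abacus bijection*, Combinatorial Theory 3(2) (2023); arXiv:2209.05717.
3. C. Defant, L. Foster, R. Li, J. Propp and B. Young, *Tilings of benzels via generalized compression*, arXiv:2403.07663.
4. S. H. Byun, M. Ciucu and Y.-L. Lee, *Propp's benzels and Lai's nearly symmetric hexagons with holes*, Electron. J. Combin. 32(4) (2025), P4.35.
5. R. A. Proctor, *Odd symplectic groups*, Invent. Math. 92 (1988), 307–332.
6. J. Cigler, *Shifted Hankel determinants of Catalan numbers and related results*, arXiv:2105.00660.
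7. C. Krattenthaler, *Determinants of (generalised) Catalan numbers*, arXiv:0709.3044.
8. I. Pak, *Ribbon tile invariants*, Trans. Amer. Math. Soc. 352 (2000), 5525–5561.
9. B. Lindström, *On the vector representations of induced matroids*, Bull. London Math. Soc. 5 (1973), 85–90.
10. I. Gessel and G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985), 300–321.
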